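# A short proof of the model structure on 2-pro-objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Descotte proved that the 2-pro-objects of a closed 2-bmodel 2-category again form a closed 2-bmodel 2-category, under three niceness conditions. We give a short proof that uses only two of them. The main idea is to recognize weak equivalences by one test: every square into a fibration of the base 2-category must factor through a weak equivalence of the base. An example shows that neither remaining condition can simply be omitted.

## 1. Introduction

**Known results.** Edwards and Hastings [EH] constructed the strict model structure on the pro-category of a model category satisfying certain niceness conditions. Isaksen [I] gave a simpler construction for proper model categories, whose steps Barnea and Schlank generalized [BS1, BS2]. These results concern ordinary categories. Moreover, Isaksen's two-out-of-three argument needs properness, which niceness does not imply (§6.2).

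The 2-categorical theorem is the main result of Descotte's thesis [D, Theorems 5.2.4 and 5.2.5], and hers is the only proof I know. It develops 2-cofinal functors, a calculus of representatives and reindexing theorems. It then uses locally functorial cylinder objects and a chain of homotopy lifting lemmas to prove two-out-of-three. Finally it transfers the structure between two versions of the pro-2-category.

**What is new.** We obtain the same model structure without using any lemma of [D].

1. The test stated in the abstract reduces two-out-of-three to three short diagram chases (§5). No cylinders or homotopies occur, and Descotte's third niceness condition is not needed.
2. Those chases rest on one pullback construction (Lemma 1). Together with inserters and equifiers, the same construction gives level representations (§3). This replaces the theory of cofinality, representatives and reindexing.
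3. Either remaining niceness condition can be replaced by the corresponding half of properness, but neither can be dropped (§6).

The induction in §4 is the classical one of [EH, I, BS1], with the 2-cells accounted for.

## 2. Definitions and statement

### Conventions

All 2-categories are locally small. *Limit* means bilimit. A *finite* limit has a finite indexing 2-category and a weight whose values are finite categories. Diagrams are normal pseudofunctors, their maps are pseudonatural, and cones are pseudocones.

Factorizations and retracts are understood up to an invertible 2-cell in the 2-category where the arrows live. In particular, a factorization of a square is a factorization in the 2-category of arrows, so it includes the compatibility of the 2-cells involved.

Besides the Yoneda lemma and the formal properties of limits, we use two general facts, which [D] also takes from the literature.

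**(A)** A 2-category with a terminal object, pullbacks and cotensors with finite categories has all finite limits, and dually [S].

**(B)** In $\mathrm{Cat}$, 2-filtered colimits commute with finite limits [DDS]. Every object of such a colimit comes from some stage. Over a directed poset, every arrow comes from some stage, and parallel arrows that agree in the colimit agree at a later stage [DS].

### Lifting

Let $\mathcal K^\to$ be the 2-category of arrows of a 2-category $\mathcal K$. A morphism from $i:U\to V$ to $p:E\to B$ is a *square* $(a,b,\gamma)$, where $\gamma:pa\cong bi$. Squares form the category
$$\mathrm{Sq}(i,p)=\mathcal K(U,E)\times_{\mathcal K(U,B)}\mathcal K(V,B).$$
A *filler* is an arrow $h:V\to E$ with $\lambda:a\cong hi$ and $\rho:ph\cong b$ such that $\rho i\circ p\lambda=\gamma$. A square with a filler is *solvable*. We write $i\pitchfork p$ if all squares $i\to p$ are solvable, that is, if
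$$\delta_{i,p}:\mathcal K(V,E)\to \mathrm{Sq}(i,p)$$
is essentially surjective. The usual rules and their duals hold.

**(L1)** A composite of squares is solvable if one of its factors is. Indeed, a square is solvable exactly when it factors through an identity arrow. Hence lifting properties pass to retracts.

**(L2)** If $p'\to p$ is a pullback square, then $i\to p'$ is solvable as soon as $i\to p'\to p$ is, because $\delta_{i,p'}$ is a pullback of $\delta_{i,p}$. So right lifting properties pass to pullbacks. They also pass to composites, because $\delta_{i,qp}$ is $\delta_{i,p}$ followed by a pullback of $\delta_{i,q}$.

**(L3)** A square $(a,b,\gamma):rk\to u$ factors through $(k,1):rk\to r$ if its composite with $(1,r):k\to rk$ has a filler $(h,\lambda,\rho)$. The required square $r\to u$ is $(h,b,\rho)$, and $\lambda$ gives the factorization. Applied to the identity square, this is the *retract argument*: if $k\pitchfork rk$, then $rk$ is a retract of $r$.

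A *weak factorization system* is a pair of classes with $L={}^\pitchfork R$ and $R=L^\pitchfork$, such that every arrow factors as an $L$-map followed by an $R$-map.

### Model 2-categories

A *closed 2-bmodel 2-category* is a 2-category $\mathcal C$ with finite limits and colimits and with classes $\mathrm{Cof},\mathrm{Fib},\mathrm W$ such that:

- $\mathrm W$ has the two-out-of-three property for triangles commuting up to isomorphism;
- $(\mathrm{Cof},\mathrm{TFib})$ and $(\mathrm{TCof},\mathrm{Fib})$ are weak factorization systems, where $\mathrm{TFib}=\mathrm{Fib}\cap \mathrm W$ and $\mathrm{TCof}=\mathrm{Cof}\cap \mathrm W$.

This is equivalent to [D, Definition 4.1.3]. The closure axioms there say that $\mathrm{Fib}=\mathrm{TCof}^\pitchfork$, that $\mathrm{Cof}={}^\pitchfork\mathrm{TFib}$, and that $\mathrm W=\mathrm{Cof}^\pitchfork\circ{}^\pitchfork\mathrm{Fib}$. The first gives $\mathrm{TCof}\subset{}^\pitchfork\mathrm{Fib}$, and the other two give the reverse inclusion. Dually, $\mathrm{TFib}=\mathrm{Cof}^\pitchfork$. Conversely, our conditions give the third axiom by factorization and two-out-of-three.

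Descotte's niceness conditions are the following.

- **N1.** Every cofibration is a pushout of a cofibration between cofibrant objects.
- **N2.** Every fibration is a pullback of a fibration between fibrant objects.
- **N3.** All objects are cofibrant, or all objects are fibrant.

They are not repeated in the statement of her theorem, but they are assumed after Definition 4.1.3 and used in its proof.

### Pro-objects

Fix a closed 2-bmodel 2-category $\mathcal C$. A nonempty 2-category is *2-filtered* if any two objects map to a common one and if, after composition with a suitable arrow, parallel arrows become isomorphic and parallel 2-cells become equal.

An object of $\mathcal P=2\text{-}\mathrm{Pro}(\mathcal C)$ is a 2-functor $X:\mathcal I^{op}\to\mathcal C$ with $\mathcal I$ small and 2-filtered. The category $\mathcal P(X,Y)$ consists of the 2-natural transformations between pseudocolimits
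$$\operatorname{colim}_j\mathcal C(Y_j,-)\to\operatorname{colim}_i\mathcal C(X_i,-).$$
By Yoneda, $\mathcal C$ is a full sub-2-category of $\mathcal P$, and the projections induce equivalences
$$\mathcal P(X,Y)\simeq\lim_j\mathcal P(X,Y_j),\qquad \mathcal P(X,A)\simeq\operatorname{colim}_i\mathcal C(X_i,A)\quad(A\in\mathcal C).\tag{1}$$
By (B), the inclusion $\mathcal C\to\mathcal P$ preserves finite limits.

Formula (1) also holds for the variant $2\text{-}\mathrm{Pro}_p(\mathcal C)$ defined with pseudonatural transformations. The two are therefore biequivalent, and everything below applies to both.

A poset is *cofinite* if each element has finitely many predecessors. An *index poset* is a small cofinite directed poset $J$ with a least element.

A diagram $A:J^{op}\to\mathcal C$ on an index poset defines a pro-object by the usual strictification. Replace $J$ by the biequivalent 2-category whose arrows are finite chains in $J$, with exactly one 2-cell between parallel chains, and send each chain to its composite. By (1), this pro-object is the limit of $A$ in $\mathcal P$. We denote it by $\lim A$.

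If $f$ is a map of such diagrams and $u$ is an arrow of $\mathcal C$, then (1) and (B) give $\mathrm{Sq}(\lim f,u)\simeq\operatorname{colim}_s\mathrm{Sq}(f_s,u)$. Thus
$$\text{every square }\lim f\to u\text{ factors through some }f_s.\tag{2}$$

### The theorem

A map of diagrams is a *level* $L$-map if all its components lie in $L$. It is a *diagram fibration* if it has the right lifting property against level trivial cofibrations.

Following [D, Definitions 5.1.2 and 5.2.3], define four classes in $\mathcal P$. Each consists of the retracts of arrows $\lim f$, where $f$ is a map of diagrams on an index poset of the following kind.

| Class | Condition on $f$ |
|---|---|
| $\mathbf{Cof}$ | level cofibration |
| $\mathbf{TCof}$ | level trivial cofibration |
| $\mathbf{Fib}$ | diagram fibration |
| $\mathbf{TFib}$ | diagram fibration and level weak equivalence |

Let $\mathbf W$ consist of the arrows isomorphic to some $pi$ with $i\in\mathbf{TCof}$ and $p\in\mathbf{TFib}$.

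Call an arrow $f$ of $\mathcal P$ **good** if every square from $f$ to a fibration of $\mathcal C$ factors through a weak equivalence of $\mathcal C$.

> **Theorem.** Suppose that $\mathcal C$ satisfies N1 and N2. Then $\mathbf{Cof}$, $\mathbf{Fib}$ and $\mathbf W$ make $\mathcal P$ a closed 2-bmodel 2-category, with trivial cofibrations $\mathbf{TCof}$ and trivial fibrations $\mathbf{TFib}$. Its weak equivalences are exactly the good arrows.

Conditions N1 and N2 are used only in Proposition 7.

## 3. Approximations and finite limits

Let $\Gamma$ be one of the following graphs: a point, an arrow, a span, a cospan, or the composable pair $0\to1\to2$. An object of $\mathcal P^\Gamma$ has an object at each vertex and an arrow at each edge. A morphism has an arrow at each vertex and an invertible 2-cell at each edge. Limits are computed vertexwise.

An *approximation* of $X\in\mathcal P^\Gamma$ is a morphism $X\to A$ with $A\in\mathcal C^\Gamma$. A *refinement* of it is a factorization $X\to A'\to A$ with $A'\in\mathcal C^\Gamma$.

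A *face* $\Delta$ of $\Gamma$ is a single vertex or, for the composable pair, one of the arrows $01$, $12$, $02$. For a vertex $v$, let $v^+$ be the first vertex of $\Delta$ reachable from $v$, if there is one; thus $v^+=v$ on $\Delta$. Extend $B\in\mathcal C^\Delta$ to $B^+\in\mathcal C^\Gamma$ by putting $B^+_v=B_{v^+}$, or $B_v^+=1$ if $v^+$ does not exist.

**Lemma 1 (refining a face).** *Every approximation $X|_\Delta\to B$ extends to an approximation $X\to B^+$. Given an approximation $X\to A$, every refinement $X|_\Delta\to B\to A|_\Delta$ extends to a refinement $X\to A'\to A$, where*
$$A'=A\times_{(A|_\Delta)^+}B^+.$$

*Proof.* Restriction is an equivalence $\mathcal P^\Gamma(X,B^+)\simeq\mathcal P^\Delta(X|_\Delta,B)$. Indeed, up to a unique compatible isomorphism, the component at $v$ must be $X_v\to X_{v^+}\to B_{v^+}$, or the arrow to $1$.

So the given refinement amounts to a map $X\to B^+$ and an isomorphism between the two resulting maps $X\to(A|_\Delta)^+$. These define $X\to A'$. On $\Delta$, the map $A\to(A|_\Delta)^+$ is the identity, so we recover the given refinement there. ∎

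For the composable pair, the formulas read as follows.

| Face | $B^+$ | $A'$ |
|---|---|---|
| $01$ | $B_0\to B_1\to1$ | $B_0\to B_1\to A_2$ |
| $12$ | $B_1=B_1\to B_2$ | $A_0\times_{A_1}B_1\to B_1\to B_2$ |
| $02$ | $B_0\to B_2=B_2$ | $B_0\to A_1\times_{A_2}B_2\to B_2$ |

For ordinary categories, the next lemma goes back to Artin–Mazur [AM] and Deligne [SGA4, I.8.1.6]. The device of building the poset by repeatedly adjoining cones is also known in that setting; compare [BS1].

**Lemma 2 (level representation).** *Every $X\in\mathcal P^\Gamma$ is equivalent to $\lim A$ for some index poset $J$ and some diagram $A:J^{op}\to\mathcal C^\Gamma$.*

*Proof.* Choose a small full $\mathcal C_0\subset\mathcal C$ that contains all terms of the pro-objects $X_v$ and is closed under limits over finite posets. Let $\mathcal D$ be the small 2-category of approximations of $X$ in $\mathcal C_0^\Gamma$, refinements, and compatible invertible 2-cells. Every diagram in $\mathcal D$ over a finite poset has a cone, since $X$ maps to the limit of the underlying diagram in $\mathcal C_0^\Gamma$.

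We build $J=\bigcup_n J_n$ and $A:J^{op}\to\mathcal D$ together. Start with $J_0=\{0\}$ and $A_0=1$. To form $J_{n+1}$, adjoin one element $t$ for every nonempty finite downward closed $S\subset J_n$ and every cone over $A|_S$. Its strict predecessors are the elements of $S$, and the cone defines the extension of $A$ to $t$.

The poset $J$ is cofinite and has least element $0$. It is directed because cones exist. Every arrow of $\mathcal D$ into $A_s$ determines a cone over $J_{\le s}$, and so occurs as a transition map $A_t\to A_s$.

It remains to show that $X\to\lim A$ is an equivalence at each vertex. Fix a vertex, and from now on write $X$ and $A_s$ for the values there. We have the following property.

$(*)$ *For every refinement $X\to B\to A_s$, some transition map $A_t\to A_s$ factors through $B$, as a map of approximations of $X$.*

Indeed, $X\to B$ factors through a term of $X$, so we may assume $B\in\mathcal C_0$. Lemma 1 extends this refinement to an arrow of $\mathcal D$, which is a transition map.

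For $E\in\mathcal C$, consider the functor
$$\Phi:\operatorname{colim}_s\mathcal C(A_s,E)\to\mathcal P(X,E).$$

- It is essentially surjective: apply $(*)$ to $X\to E\to A_0=1$.
- It is full. Given $a,b:A_s\to E$, a 2-cell $\theta$ between their restrictions to $X$ defines a factorization $X\to B\to A_s$ through the inserter of $a$ and $b$. Apply $(*)$. The universal 2-cell on $B$ restricts to a 2-cell on $A_t$ whose image is $\theta$.
- It is faithful. If two parallel 2-cells on $A_s$ agree on $X$, then $X\to A_s$ factors through their equifier. By $(*)$, they agree on some $A_t$.

Here inserters and equifiers are formed in $\mathcal C$, and they remain such in $\mathcal P$. By (1), the arrow $X\to\lim A$ induces an equivalence on $\mathcal P(-,E)$ for all $E\in\mathcal C$, hence for all $E\in\mathcal P$. By Yoneda it is an equivalence. ∎

**Corollary 3.** *$\mathcal P$ has finite limits and colimits.*

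*Proof.* By (1) and (B), the initial and terminal objects of $\mathcal C$ remain so in $\mathcal P$.

Represent a cospan as in Lemma 2, and take pullbacks $Q_s$ at each level. Then $\lim Q$ is its pullback, because $\mathcal C\to\mathcal P$ preserves pullbacks and limits commute with limits.

For a span, take pushouts $Q_s$ at each level. For $E\in\mathcal C$, fact (B) identifies $\mathcal P(\lim Q,E)\simeq\operatorname{colim}_s\mathcal C(Q_s,E)$ with the required pullback of hom-categories. By (1), this universal property extends to all $E\in\mathcal P$.

The same two arguments, applied to a single object, show that cotensors and tensors with finite categories are computed levelwise. Now apply (A). ∎

## 4. The two weak factorization systems

Let $(L,R)$ be a weak factorization system on $\mathcal C$, and let $J$ be a cofinite poset. For a diagram $E:J^{op}\to\mathcal C$, put $M_tE=\lim_{s<t}E_s$. This finite limit is the same in $\mathcal C$ and in $\mathcal P$. A map $p:E\to B$ is a *Reedy $R$-map* if all the arrows
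$$m_t(p):E_t\to B_t\times_{M_tB}M_tE$$
lie in $R$.

**Lemma 4.**

(a) *Every map of $J$-indexed diagrams in $\mathcal C$ factors as a level $L$-map followed by a Reedy $R$-map.*

(b) *Let $i$ be a map of $J$-indexed diagrams in $\mathcal P$ with $i_t\pitchfork R$ for all $t$. Then $i\pitchfork p$ for every Reedy $R$-map $p$.*

(c) *Reedy $R$-maps are level $R$-maps.*

*Proof.* The data and axioms of diagrams, maps and modifications are indexed by chains in $J$. So we may construct them by induction on the top element $t$ of a chain. Once everything is given below $t$, the definitions say the following.

- To extend a diagram $E$, give an object $E_t$ and an arrow $E_t\to M_tE$.
- To extend a map $h:V\to E$, give $h_t$ and an isomorphism between the two resulting arrows $V_t\to M_tE$. Call this its *naturality cell*.
- To extend a modification between such maps, give its component at $t$, subject to one equation between 2-cells in $\mathcal P(V_t,M_tE)$.

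(a) Let $f:X\to Y$ be the map. Suppose that $i:X\to Z$, $p:Z\to Y$ and $\varphi:pi\cong f$ are constructed below $t$. The arrows $f_t$ and $X_t\to M_tX\to M_tZ$, together with $\varphi$ and the naturality cell of $f$, define
$$X_t\to Y_t\times_{M_tY}M_tZ.$$
Factor this as $i_t:X_t\to Z_t$ in $L$ followed by $m$ in $R$.

The two components of $m$ define $p_t$ and extend $Z$. The isomorphism joining them is the naturality cell of $p$. The two components of the factorization isomorphism are $\varphi_t$ and the naturality cell of $i$. Their compatibility over $M_tY$ is the modification equation for $\varphi$.

(b) Let $(a,b,\gamma)$ be a square from $i:U\to V$ to $p:E\to B$, with a filler $(h,\lambda,\rho)$ constructed below $t$. The arrow $b_t$ and the arrow $V_t\to M_tE$ given by $h$, together with $\rho$ and the naturality cell of $b$, define
$$c:V_t\to B_t\times_{M_tB}M_tE.$$
The cells $\gamma_t$ and $\lambda$, with the naturality cells of $a$ and $i$, give the two components of an isomorphism $m_t(p)a_t\cong ci_t$. They are compatible over $M_tB$ because $\gamma$ is a modification and the filler equation holds below $t$.

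This square $i_t\to m_t(p)$ has a filler $(h_t,\lambda_t,\rho')$. Take the two components of $\rho'$ as $\rho_t$ and the naturality cell of $h$. Their compatibility is the modification equation for $\rho$. The two components of the equation satisfied by $(h_t,\lambda_t,\rho')$ are the filler equation at $t$ and the modification equation for $\lambda$.

(c) Apply (b) on $J_{\le t}$, with $i$ constant at some $l\in L$. The limit of $p$ over this poset is $p_t$, so $l\pitchfork p_t$. ∎

Let $\widehat L$ and $\widehat R$ consist of the retracts in $\mathcal P^\to$ of limits of level $L$-maps and of Reedy $R$-maps, respectively, over index posets.

**Proposition 5.** *The pair $(\widehat L,\widehat R)$ is a weak factorization system on $\mathcal P$, and $\widehat L={}^\pitchfork R$ in $\mathcal P$. The two systems on $\mathcal C$ give $(\mathbf{Cof},\mathbf{TFib})$ and $(\mathbf{TCof},\mathbf{Fib})$.*

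*Proof.* Lemmas 2 and 4(a) give the factorizations. By (2) and (L1), $\widehat L\subset{}^\pitchfork R$. Lemma 4(b), with $i$ constant, gives ${}^\pitchfork R\subset{}^\pitchfork\widehat R$. The retract argument now yields $\widehat L={}^\pitchfork\widehat R$ and $\widehat R=\widehat L^{\pitchfork}$. In particular $\widehat L={}^\pitchfork R$.

For the last assertion, the left classes agree by definition. Reedy fibrations are diagram fibrations by Lemma 4(b). Conversely, a diagram fibration is a retract of a Reedy fibration, by Lemma 4(a) and the retract argument.

Reedy trivial fibrations are also level weak equivalences, by Lemma 4(c). Conversely, let $f$ be a diagram fibration and a level weak equivalence. Factor $f\cong pi$, with $i$ a level cofibration and $p$ a Reedy trivial fibration. By two-out-of-three in $\mathcal C$, $i$ is a level trivial cofibration. So $f$ is a retract of $p$. ∎

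## 5. Two-out-of-three

We write $\twoheadrightarrow$ for fibrations of $\mathcal C$ and $\overset\sim\twoheadrightarrow$ for trivial fibrations.

**Lemma 6.** *Suppose a square from $f$ to $u:A\twoheadrightarrow B$ factors through a weak equivalence $w$ of $\mathcal C$. Then it factors through some $q:A'\overset\sim\twoheadrightarrow B'$ for which $B'\to B$ and $A'\to A\times_BB'$ are fibrations.*

*Proof.* Apply Lemma 4(a), for the poset $\{0<1\}$, to factor $w\to u$ as a level trivial cofibration $w\to q$ followed by a Reedy fibration $q\to u$. This gives the two stated fibrations. The arrow $q$ is a weak equivalence by two-out-of-three. It is a fibration because it is the composite $A'\to A\times_BB'\to B'$. ∎

**Proposition 7.** *Let $X\xrightarrow fY\xrightarrow gZ$ be arrows of $\mathcal P$.*

(a) *If $f$ and $g$ are good, so is $gf$.*

(b) *Assume N2. If $g$ and $gf$ are good, so is $f$.*

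(c) *Assume N1. If $f$ and $gf$ are good, so is $g$.*

*Proof.* We work with approximations of the composable pair, whose faces $01$, $12$, $02$ are $f$, $g$, $gf$. Whenever a good face is approximated by a fibration, we can refine that face by Lemma 6 and extend the refinement to the pair by Lemma 1. We call this *refining along* that face. The resulting pairs are read off from the table after Lemma 1.

**(a)** Extend a square from $gf$ to $u:A\twoheadrightarrow C$ to the approximation $A\twoheadrightarrow C=C$. Refining along $f$ gives
$$A_1\overset\sim\twoheadrightarrow B_1\twoheadrightarrow C.$$
Refining this along $g$ gives
$$A_1\times_{B_1}B_2\overset\sim\twoheadrightarrow B_2\overset\sim\twoheadrightarrow C_2.$$
The composite is a weak equivalence through which $gf\to u$ factors.

**(b)** Consider a square from $f$ to $u:A\twoheadrightarrow B$. Suppose first that $B$ is fibrant, and extend the square to the approximation $A\twoheadrightarrow B\twoheadrightarrow1$. Refining along $g$ gives
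$$A\times_BB_1\twoheadrightarrow B_1\overset\sim\twoheadrightarrow C_1.$$
Refining this along $gf$ gives
$$A_2\to B_1\times_{C_1}C_2\overset\sim\twoheadrightarrow C_2,$$
whose composite is a weak equivalence. So its first arrow is a weak equivalence, and $f\to u$ factors through it.

In general, N2 gives a pullback square $u\to u_0$, where $u_0$ is a fibration with fibrant codomain. By the first case and Lemma 6, $f\to u_0$ factors through a trivial fibration $q$. Hence $f\to u$ factors through the pullback $q\times_{u_0}u$ in $\mathcal C^\to$. Since $u\to u_0$ is a pullback square, this arrow is a base change of $q$, and so a trivial fibration.

**(c)** Extend a square from $g$ to $u:B\twoheadrightarrow C$ to the approximation $B=B\twoheadrightarrow C$. Refining along $gf$ gives
$$A_1\twoheadrightarrow B\times_CC_1\to C_1,$$
whose composite $q$ is a trivial fibration. Refining this along $f$ gives
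$$A_2\xrightarrow{e}B_2\xrightarrow{v}C_1,$$
where $e$ is a trivial fibration.

On the face $12$, these refinements give a factorization $g\to v\xrightarrow\sigma u$. On the face $02$, they give $ve\to q\to u$. The first arrow of the initial pair is an identity, so the 2-cell on the face $01$ identifies this last composite with $\sigma\circ(e,1)$. Thus
$$ve\xrightarrow{(e,1)}v\xrightarrow{\ \sigma\ }u\quad\text{factors through }q.\tag{3}$$
It remains to factor $\sigma$ through a weak equivalence, which is a problem inside $\mathcal C$.

Write $v\cong rk$, with $k$ a cofibration and $r$ a trivial fibration. By N1 there is a pushout square $k_0\to k$, where $k_0$ is a cofibration with cofibrant domain $K$.

The arrow $K\to B_2$ lifts through the trivial fibration $e$. So the square $k_0\to k\to v$ factors through $(e,1):ve\to v$. By (3), the square $k_0\to u$ then factors through $q$, and is therefore solvable. By the dual of (L2), $k\to u$ is solvable. By (L3), $\sigma$ factors through the weak equivalence $r$. ∎

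**Proof of the Theorem.** Let $\mathcal G$ be the class of good arrows. It is closed under retracts, because a square out of a retract of $f$ factors through $f$. In particular it is invariant under isomorphism. By Proposition 7 it has the two-out-of-three property.

By (2), $\mathcal G$ contains the limits of level weak equivalences. Hence
$$\mathbf{TCof}\subset\mathbf{Cof}\cap\mathcal G,\qquad \mathbf{TFib}\subset\mathbf{Fib}\cap\mathcal G.$$

Let $i\in\mathbf{Cof}\cap\mathcal G$. By Lemma 6, every square from $i$ to a fibration of $\mathcal C$ factors through a trivial fibration of $\mathcal C$, so it is solvable. By Proposition 5, $i\in\mathbf{TCof}$.

Now let $f\in\mathcal G$, and factor $f\cong pi$ with $i\in\mathbf{Cof}$ and $p\in\mathbf{TFib}$. By two-out-of-three, $i$ is good, so $i\in\mathbf{TCof}$. Thus $\mathcal G\subset\mathbf W$, and the reverse inclusion follows from Proposition 7(a). If also $f\in\mathbf{Fib}$, then $i\pitchfork f$, so $f$ is a retract of $p$ and lies in $\mathbf{TFib}$.

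We have shown that
$$\mathbf W=\mathcal G,\qquad\mathbf{Cof}\cap\mathbf W=\mathbf{TCof},\qquad\mathbf{Fib}\cap\mathbf W=\mathbf{TFib}.$$
Corollary 3 and Proposition 5 supply the remaining axioms. ∎

## 6. The hypotheses

This section is not needed for the Theorem. We regard an ordinary category as a 2-category with only identity 2-cells. By (1) and Lemma 2, $\mathcal P$ is then biequivalent to its ordinary pro-category.

### 6.1. Properness can replace niceness

Recall that *left proper* means that weak equivalences are stable under pushout along cofibrations. *Right proper* is the dual condition.

*Left properness can replace N1.* Follow the proof of Proposition 7(c) up to (3). The square $ve\to q$ is the identity on codomains. Factor its other component as a cofibration $c:A_2\to D$ followed by a trivial fibration $d:D\to A_1$.

The square $ve\to u$ factors through both $(e,1):ve\to v$ and $(c,1):ve\to qd$. So $\sigma$ factors through their pushout $w:B_2\amalg_{A_2}D\to C_1$. By left properness, $D\to B_2\amalg_{A_2}D$ is a weak equivalence. So is $qd$, and hence so is $w$.

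*Right properness can replace N2.* In Proposition 7(b), choose a weak equivalence $B\to B_0$ with $B_0$ fibrant. Factor $A\to B_0$ as a weak equivalence followed by a fibration $u_0$, and let $u^*:A^*\to B$ be the pullback of $u_0$. By right properness and two-out-of-three, $A\to A^*$ is a weak equivalence.

The proof of 7(b) applies to $u^*$. So $f\to u\to u^*$ factors through some $q:A'\to B'$ as in Lemma 6; in particular $A'\to A^*$ is a fibration. Then $f\to u$ factors through $A'\times_{A^*}A\to B'$, which is a weak equivalence by right properness.

Thus the same proof also recovers the existence of Isaksen's model structure.

### 6.2. Niceness does not imply properness

Take the lattice $\{0,a,b,1\}$ with $a$ and $b$ incomparable. Let all arrows be cofibrations, let $a\to1$ be the only nonidentity weak equivalence, and let all other arrows be fibrations. This is a model structure.

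Conditions N1 and N3 are immediate. The only nonidentity fibration involving the nonfibrant object $a$ is $0\to a$, which is a pullback of $b\to1$. So N2 holds. However, the pullback of $a\to1$ along the fibration $b\to1$ is $0\to b$, which is not a weak equivalence.

### 6.3. Neither N1 nor N2 can be dropped

Barnea and Schlank remarked in [BS1] that they knew no model category for which the strict structure fails to exist. Here is one, in Quillen's original setting of finite limits and colimits.

Let $\mathcal C$ be the category of finitely generated modules over $\Lambda=\mathbb Z_{(2)}$. Let every map be a cofibration. Call $f:A\to B$ a fibration if it is injective on $2A$, and a weak equivalence if $A/2A\to B/2B$ is bijective. By Nakayama's lemma, the weak equivalences are the surjections with kernel contained in $2A$.

The classes are closed under retracts, two-out-of-three holds, and the trivial fibrations are the isomorphisms. The factorization
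$$A\to A/(\ker f\cap2A)\to B$$
is a weak equivalence followed by a fibration. In a square from a weak equivalence $w$ to a fibration $p:E\to F$, the top arrow sends $\ker w$ into $\ker p\cap2E=0$, so there is a filler. Thus $\mathcal C$ is a model category, and it satisfies N1 and N3.

Consider the tower
$$Y=(\Lambda\xleftarrow{2}\Lambda\xleftarrow{2}\cdots).$$
The map $Y\to Y/2Y$ is a level trivial cofibration, and $Y/2Y\cong0$ because its transition maps vanish. If $\mathbf W$ had two-out-of-three, it would therefore contain $0\to Y$.

Since $\mathbf{TFib}$ consists of isomorphisms, $0\to Y$ would lie in $\mathbf{TCof}$, and so lift against the fibration $0\to\Lambda$. This would force the projection $Y\to\Lambda$ to be zero. It is not, since $2^n\ne0$ for all $n$. So N2 cannot be dropped.

The opposite model category satisfies N2 and N3. Its pro-objects are the ind-objects of $\mathcal C$. For $Y'=(\Lambda\xrightarrow2\Lambda\xrightarrow2\cdots)$, the level weak equivalence $Y'\to Y'/2Y'\cong0$ lies in $\mathbf W$, by Lemma 4(a) and (c). Every arrow of $\mathbf W$ is a composite of retracts of level surjections, so it is surjective on colimits. But $0\to\operatorname{colim}Y'=\mathbb Q$ is not surjective. Two-out-of-three fails again, so N1 cannot be dropped.

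### 6.4. Bilimits are the correct notion

The abstract of [D] says "2-model", which refers to pseudolimits, whereas its theorem says "2-bmodel", as ours does. The stronger reading is impossible, because $2\text{-}\mathrm{Pro}(\mathcal C)$ has no strict terminal object.

Indeed, let $T$ be constant at an initial object $0$ of $\mathcal C$, indexed by the category with two uniquely isomorphic objects. Its two projections to $0$ correspond to pseudocolimit injections with disjoint images. For any $Z$, composing them with an arrow $0\to Z$ gives two distinct arrows $T\to Z$.

## References

- [AM] M. Artin and B. Mazur, *Etale Homotopy*, Lecture Notes in Mathematics 100, Springer, 1969, Appendix.
- [BS1] I. Barnea and T. M. Schlank, *A new model for pro-categories*, arXiv:1406.6229.
- [BS2] I. Barnea and T. M. Schlank, *Model structures on ind-categories and the accessibility rank of weak equivalences*, arXiv:1407.1817.
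- [D] M. E. Descotte, *A theory of 2-pro-objects, a theory of 2-model 2-categories and the 2-model structure for 2-Pro(C)*, doctoral thesis, Universidad de Buenos Aires, 2015, arXiv:2010.10636.
- [DDS] M. E. Descotte, E. J. Dubuc and M. Szyld, *A construction of certain weak colimits and an exactness property of the 2-category of categories*, arXiv:1610.02453.
- [DS] E. J. Dubuc and R. Street, *A construction of 2-filtered bicolimits of categories*, Cahiers Topologie Géom. Différentielle Catég. 47 (2006).
- [EH] D. A. Edwards and H. M. Hastings, *Čech and Steenrod Homotopy Theories with Applications to Geometric Topology*, Lecture Notes in Mathematics 542, Springer, 1976.
- [I] D. C. Isaksen, *Strict model structures for pro-categories*, arXiv:math/0108189.
- [S] R. Street, *Fibrations in bicategories*, Cahiers Topologie Géom. Différentielle 21 (1980); correction, ibid. 28 (1987).
- [SGA4] M. Artin, A. Grothendieck and J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Tome 1, Lecture Notes in Mathematics 269, Springer, 1972.
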